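\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Res}{Res}

\title{Flag Complexes Whose $h$-Vectors Do Not Count Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flag complex, $h$-vector, clique vector, vertex decomposability, shuffle word}
\subjclass[2020]{05E45, 05C35, 13F55}

\begin{document}

\begin{abstract}
Cook and Nagel, and independently Constantinescu and Varbaro, conjectured that the $h$-vector of a vertex-decomposable flag complex is the $f$-vector of a flag complex. We disprove this conjecture. Using a complex of shuffle words of McConville and M\"uhle, we construct flag balls whose $h$-vectors are arbitrarily far from all such $f$-vectors. We also give balanced counterexamples in every dimension at least two. One of them is an order complex on eleven vertices with $h$-vector $(1,8,15,1)$.
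\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, and let $c_k(G)$ be the number of its cliques with $k$ vertices. The sequence $(c_0(G),c_1(G),\ldots)$ is the \emph{clique vector} of $G$. The cliques form a simplicial complex, and complexes of this kind are called \emph{flag}. Thus clique vectors are the same as $f$-vectors of flag complexes.

Every clique vector is also the $h$-vector of a vertex-decomposable flag complex. Cook and Nagel \cite{CN} and Constantinescu and Varbaro \cite{CV} proved this and proposed the converse.

\begin{conjecture}[\cite{CN,CV}]\label{conj:main}
The $h$-vector of every vertex-decomposable flag complex is a clique vector.
\end{conjecture}

The conjecture appears in \cite{CV} in a weaker form, where the complex is also assumed to be balanced, and in a stronger form, where it is only assumed to be Cohen--Macaulay. It is known for independence complexes of bipartite graphs \cite{CN} and of chordal graphs \cite{BV}, and for $(d-1)$-dimensional complexes on $2d$ vertices without cone points \cite{CV}. The main general result is due to Caviglia, Constantinescu and Varbaro \cite{CCV}: the $h$-vector of a Cohen--Macaulay flag complex is the $f$-vector of \emph{some} simplicial complex.

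We show that all three forms of the conjecture are false. Order complexes of graded posets are flag and balanced, so our first theorem refutes the weakest form. It covers every possible dimension, see Remark~\ref{rem:low}.

\begin{theorem}\label{thm:posets}
For all $r\geq 2$ and $m\geq 4$ there is a graded poset with $rm+r+1$ elements whose order complex is vertex decomposable of dimension $r$, has $h_{r+1}=1$, and has an $h$-vector that is not a clique vector. For $r=2$ this $h$-vector is $(1,2m,m^2-1,1)$.
\end{theorem}

The conjecture cannot be rescued by allowing a bounded error, even for triangulated balls.

\begin{theorem}\label{thm:balls}
For all $m\geq j\geq 3$ there is a vertex-decomposable flag triangulation of the $(j+6)$-dimensional ball with $h$-polynomial
\[
 1+(2m+1)t+m^2t^2+\sum_{k=3}^{j}\binom{j}{k}t^k.
\]
If $j=2K+4$ and $m=24K^2$ for an integer $K\geq 1$, then every graph $G$ satisfies $|c_k(G)-h_k|>K$ for some $k$.
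\end{theorem}

In one range of parameters, almost every vector is a counterexample.

\begin{theorem}\label{thm:density}
Let $K\geq 1$ and $m\geq 3K$ be integers. Each integer vector
\[
 (1,\,2m,\,m^2-q,\,d),\qquad 1\leq q\leq K,\quad 0\leq d<K(m-1),
\]
is the $h$-vector of a vertex-decomposable order complex of dimension two. The proportion of clique vectors among these vectors is at most $405K^2/(m-1)$.
\end{theorem}

Our balls use a complex from the work of McConville and M\"uhle on bubble lattices \cite{MM}. They index the facets of their \emph{noncrossing bipartite complex} by shuffle words and shell it along a lattice on these words. They then identify its $h$-vector with the $f$-vector of a second complex, the \emph{noncrossing matching complex}. That complex is flag, so their spheres satisfy the conclusion of Conjecture~\ref{conj:main}. The argument has two separate parts, recalled in Section~\ref{sec:lattice}. The shelling exists because faces correspond to intervals, and the second complex is flag because the lattice is semidistributive.

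For our balls, the first part has an analogue and the second fails. In Section~\ref{sec:shuffle} we take the loop-free part of a noncrossing bipartite complex and allow certain crossings. The shelling by shuffle words survives, and its restriction sets still form a simplicial complex, but this complex now has hollow triangles. We then add many edges to it without adding triangles. The bounds of Section~\ref{sec:cliques} show that no flag complex has the resulting face numbers, which proves Theorem~\ref{thm:balls}. In Section~\ref{sec:posets} we construct layered posets, where hollow triangles also occur in dimension two, and prove Theorems~\ref{thm:posets} and~\ref{thm:density}.

\section{Preliminaries}

\subsection{Simplicial Complexes}

All complexes are finite, and vectors are compared after padding with zeros. We write $\Delta[U]$ for the subcomplex of $\Delta$ induced on a vertex set $U$, we write $\overline{F}$ for the simplex on $F$, and we write $*$ for the join.

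Let $\Delta$ be pure, with facets of size $d$. A \emph{ridge} is a face of size $d-1$. The complex is \emph{balanced} if its graph is $d$-colorable. Its \emph{$h$-polynomial} is
\[
 h_\Delta(t)=\sum_k h_kt^k=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|},
\]
and it is multiplicative under joins.

A linear order of the facets is a \emph{shelling} if every facet $F$ has a subset $\Res(F)$, its \emph{restriction set}, with the following property: a subset of $F$ lies in no earlier facet if and only if it contains $\Res(F)$. In this case
\begin{equation}\label{eq:res}
 h_\Delta(t)=\sum_F t^{|\Res(F)|}.
\end{equation}

A pure complex is \emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex whose link and deletion are vertex decomposable and whose deletion has the same dimension as the complex. Joins of vertex-decomposable complexes are vertex decomposable, and vertex-decomposable complexes are shellable \cite{PB}. Shellable complexes are Cohen--Macaulay over every field \cite{St}.

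\begin{theorem}[\cite{DK}]\label{thm:DK}
Let $\Delta$ be a pure shellable complex. If every ridge lies in at most two facets, and some ridge lies in only one, then $\Delta$ is a ball.
\end{theorem}

All of our complexes are built by the following standard step.

\begin{lemma}\label{lem:attach}
Let $\Delta$ be a vertex-decomposable flag complex, and let $\Lambda=\Delta[U]$ be vertex decomposable with $\dim\Lambda=\dim\Delta-1$. For a new vertex $u$, the complex $\Delta'=\Delta\cup\bigl(\overline{\{u\}}*\Lambda\bigr)$ is flag and vertex decomposable, and
\[
 h_{\Delta'}(t)=h_\Delta(t)+t\,h_\Lambda(t).
\]
\end{lemma}
\begin{proof}
Since $\Lambda$ is induced, $\Delta'$ is the clique complex of the graph obtained by joining $u$ to $U$. It is pure, and $u$ has link $\Lambda$ and deletion $\Delta$. Hence it is vertex decomposable. Extend a shelling of $\Delta$ by the facets $F\cup\{u\}$, where $F$ runs through a shelling of $\Lambda$. A subset of $F\cup\{u\}$ lies in no earlier facet exactly when it contains $\Res(F)\cup\{u\}$. Now apply \eqref{eq:res}.
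\end{proof}

We say that $u$ is \emph{attached along} $\Lambda$.

\begin{example}\label{ex:graph}
A connected triangle-free graph with $n\geq 2$ vertices and $e$ edges can be built from one edge by attaching vertices along nonempty sets of isolated points. It is therefore a vertex-decomposable flag complex. Its $h$-polynomial is $1+(n-2)t+(e-n+1)t^2$.
\end{example}

\begin{remark}\label{rem:low}
In Example~\ref{ex:graph}, Mantel's theorem gives $e\leq n^2/4$, and hence $h_2\leq h_1^2/4$. So $(1,h_1,h_2)$ is the clique vector of a bipartite graph. Thus Conjecture~\ref{conj:main} holds in dimension one. It is trivial in dimension zero.
\end{remark}

\subsection{Shellings from Lattices}\label{sec:lattice}

The next statement is the argument of \cite{MM} with the shuffle words removed from it.

\begin{proposition}\label{prop:lattice}
Let $L$ be a lattice on the set of facets of a pure complex $\Delta$. Suppose that two facets share a ridge if and only if one covers the other, and that the facets containing any given face form an interval. Then every linear extension of $L$ is a shelling. If $L$ is semidistributive, then the $h$-vector of $\Delta$ is a clique vector.
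\end{proposition}
\begin{proof}
Fix a facet $F$. Each lower cover of $F$ omits one vertex of $F$. Let $R$ be the set of these vertices. Two lower covers of $F$ are incomparable, so they share no ridge and omit different vertices.

A face $\sigma\subseteq F$ lies in an earlier facet if and only if $F$ is not the bottom of the interval of facets containing $\sigma$. This happens if and only if some lower cover of $F$ contains $\sigma$, that is, if and only if $R\not\subseteq\sigma$. So we have a shelling, and $h_k$ counts the elements of $L$ with $k$ lower covers. In a finite semidistributive lattice these elements correspond to the $k$-element faces of the canonical join complex, which is flag \cite{Ba}.
\end{proof}

\section{Three Bounds on Clique Vectors}\label{sec:cliques}

Tur\'an's theorem \cite{Tu} states that a graph on $n$ vertices without a clique of size $r+1$ has at most as many edges as the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible. Mantel's theorem is the case $r=2$. The lemmas below are elementary relatives of the results of Erd\H{o}s \cite{Er} and of Lov\'asz and Simonovits \cite{LS} on graphs near this bound. We prove the exact forms that we need.

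\begin{lemma}\label{lem:unique}
Let $r,m\geq 2$. A graph with $rm$ vertices and exactly one clique of size $r+1$ has at most $\binom r2m^2+1-(r-1)(m-1)$ edges.
\end{lemma}
\begin{proof}
Let $S$ be this clique. Each of the other $r(m-1)-1$ vertices has at most $r-1$ neighbors in $S$. These vertices span no clique of size $r+1$, so by Tur\'an's theorem they span at most $\binom r2(m-1)^2-(r-1)(m-1)$ edges. The total number of edges is at most
\[
 \binom{r+1}{2}+(r-1)\bigl(r(m-1)-1\bigr)+\binom r2(m-1)^2-(r-1)(m-1),
\]
which equals the stated bound.
\end{proof}

\begin{lemma}\label{lem:big}
A graph with $n$ vertices, $T$ triangles and a clique of size $s\geq 3$ has at most $(n-s+2)^2/4+T+1$ edges.
\end{lemma}
\begin{proof}
Let $S$ be a clique of size $s$, and let $T_i$ be the number of triangles with exactly $i$ vertices in $S$. A vertex outside $S$ with $d$ neighbors in $S$ contributes $\binom d2\geq d-1$ to $T_2$. Hence at most $n-s+T_2$ edges leave $S$.

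The graph induced outside $S$ becomes triangle-free after deleting at most $T_0$ edges, so it has at most $(n-s)^2/4+T_0$ edges. Since $T_0+T_2\leq T-\binom s3$, the total number of edges is at most
\[
 \frac{(n-s+2)^2}{4}-1+T+\binom s2-\binom s3.
\]
Finally, $\binom s2-\binom s3\leq 2$ for all $s\geq 3$.
\end{proof}

The averaging step in the next proof is due to Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}.

\begin{lemma}\label{lem:multiples}
Let $K\geq 1$. Suppose that a graph has $2m$ vertices, $e\geq m^2-K$ edges and $T\leq Km$ triangles. Then $|T-sm|\leq 40K^2$ for some integer $s$ with $0\leq s\leq 4K$.
\end{lemma}
\begin{proof}
For a vertex $v$, split the vertex set into the neighborhood $N(v)$ and its complement. Call an edge \emph{inner} if both of its ends lie on the same side. If $v$ lies in $t_v$ triangles, then the number of inner edges is
\[
 s_v=e-\sum_{u\in N(v)}\deg(u)+2t_v.
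\]
Summing over $v$ and using the Cauchy--Schwarz inequality gives
\[
 \sum_v s_v=2me-\sum_u\deg(u)^2+6T\leq\frac{2e}{m}(m^2-e)+6T\leq 8Km.
\]
So some split has $s\leq 4K$ inner edges.

Let its sides have sizes $m+a$ and $m-a$, and let $\mu$ be the number of nonadjacent pairs with one vertex on each side. Then $e=m^2-a^2-\mu+s$, so $a^2+\mu\leq 5K$. In particular $|a|\leq 3K$. For each inner edge, the number of common neighbors of its ends on the opposite side therefore differs from $m$ by at most $|a|+\mu\leq 8K$.

A triangle meeting both sides contains exactly one inner edge. At most $\binom s2\leq 8K^2$ triangles lie within a side. Hence $|T-sm|\leq 8Ks+8K^2\leq 40K^2$.
\end{proof}

\section{The Crossing Shuffle Complex}\label{sec:shuffle}

\subsection{Definition}

Fix $j\geq 3$. The \emph{crossing shuffle complex} $X$ is the clique complex of the following graph. Its vertices are $a_i,o_i,b_i$ for $0\leq i\leq j$, and one further vertex $v$. Any two distinct vertices with the same letter are adjacent, and
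\[
 a_i\sim o_k\iff i\leq k,\qquad o_k\sim b_l\iff k\leq l,\qquad a_i\sim b_l\iff i\neq l+1.
\]
The vertex $v$ is adjacent to every $a_i$ and every $b_l$, and to no $o_k$.

\begin{lemma}\label{lem:facets}
The facets of $X$ are the sets
\begin{align*}
 C_S&=\{v,a_0,b_j\}\cup\{a_i\colon i\in S\}\cup\{b_{i-1}\colon 1\leq i\leq j,\ i\notin S\},\\
 F_{i,k}&=\{a_0,\ldots,a_i\}\cup\{o_i,\ldots,o_k\}\cup\{b_k,\ldots,b_j\},
\end{align*}
where $S\subseteq\{1,\ldots,j\}$ and $0\leq i\leq k\leq j$. Each has $j+3$ vertices.
\end{lemma}
\begin{proof}
These sets are cliques of size $j+3$. A clique with no $o$-vertex contains at most one vertex from each pair $\{a_i,b_{i-1}\}$, so it lies in some $C_S$. A clique whose $o$-vertices have least index $i$ and greatest index $k$ lies in $F_{i,k}$.
\end{proof}

\begin{remark}\label{rem:shuffle}
View $a_i,o_i,b_i$ as the edges $\{x_0,y_i\},\{x_1,y_i\},\{x_2,y_i\}$ of a complete bipartite graph. Apart from the cone point $a_0$, the set $F_{i,k}$ is then the noncrossing bipartite graph that \cite{MM} assigns to the shuffle word
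\[
 y_1\cdots y_i\;x_1\;y_{i+1}\cdots y_k\;x_2\;y_{k+1}\cdots y_j.
\]
The bubble order on these words is the componentwise order on the pairs $(i,k)$. The new facets $C_S$ allow an edge at $x_0$ to cross an edge at $x_2$.
\end{remark}

\subsection{Face Enumeration}

We shell $X$ by the method of Proposition~\ref{prop:lattice}.

\begin{proposition}\label{prop:shelling}
List the facets $C_S$ along a linear extension of inclusion, and then the facets $F_{i,k}$ along a linear extension of the componentwise order. This is a shelling of $X$, with
\[
 \Res(C_S)=\{a_i\colon i\in S\},\qquad
 \Res(F_{i,k})=\begin{cases}\{o_k\},&\text{if }i=0,\\ \{a_i,o_k\},&\text{if }i>0.\end{cases}
\]
Consequently,
\[
 h_X(t)=(1+t)^j+(j+1)t+\binom{j+1}{2}t^2.
\]
\end{proposition}
\begin{proof}
For $i\in S$, the set $C_S\setminus\{a_i\}$ lies in the earlier facet $C_{S\setminus\{i\}}$. Conversely, if $C_{S'}$ contains $\{a_i\colon i\in S\}$, then $S\subseteq S'$. This settles the facets $C_S$.

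The set $F_{i,k}\setminus\{o_k\}$ lies in $F_{i,k-1}$ if $i<k$, and in $C_{\{1,\ldots,k\}}$ if $i=k$. For $i>0$, the set $F_{i,k}\setminus\{a_i\}$ lies in $F_{i-1,k}$. All of these facets come before $F_{i,k}$. Conversely, a facet containing the proposed restriction set contains $o_k$, so it has the form $F_{i',k'}$, and it must satisfy $i'\geq i$ and $k'\geq k$. Hence it does not come before $F_{i,k}$.

By \eqref{eq:res}, we obtain $h_X(t)=(1+t)^j+\sum_{k=0}^{j}(t+kt^2)$.
\end{proof}

These restriction sets form a simplicial complex, so this is an $h$-shelling in the sense of Edelman and Reiner \cite{ER}. The complex is not flag: for $1\leq i<i'\leq k$ it contains all three edges of the triangle $\{a_i,a_{i'},o_k\}$, but not the triangle. This alone proves nothing, since some other complex with the same face numbers could be flag. We exclude that possibility in Section~\ref{sec:paths}.

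\subsection{Vertex Decomposability}

We need two induced subcomplexes of $X$:
\[
 A=X[\{a_0,\ldots,a_j,o_0,\ldots,o_j,b_j\}],\qquad
 B=X[\{a_0,o_0,\ldots,o_j,b_0,\ldots,b_j\}].
\]
Their intersection is the simplex $\overline{F_{0,j}}$.

\begin{lemma}\label{lem:vd}
The complexes $X$, $A$ and $B$ are vertex decomposable of dimension $j+2$, and $h_A(t)=h_B(t)=1+jt$.
\end{lemma}
\begin{proof}
For $0\leq k\leq j$, let $L_k=X[\{a_0,\ldots,a_k,o_0,\ldots,o_{k-1}\}]$. This complex arises from the simplex on $\{a_0,o_0,\ldots,o_{k-1}\}$ by attaching $a_1,\ldots,a_k$ in turn. Here $a_i$ is attached along the simplex on $\{a_0,\ldots,a_{i-1},o_i,\ldots,o_{k-1}\}$. By Lemma~\ref{lem:attach}, $L_k$ is vertex decomposable of dimension $k$, with $h$-polynomial $1+kt$.

The claims about $A$ follow from $A=L_j*\overline{\{o_j,b_j\}}$. The automorphism of $X$ given by $a_i\leftrightarrow b_{j-i}$ and $o_k\leftrightarrow o_{j-k}$ carries $A$ to $B$.

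The complex obtained from $X$ by deleting all $o$-vertices is the join of $\overline{\{v,a_0,b_j\}}$ with $j$ pairs of isolated points, so it is vertex decomposable of dimension $j+2$. We recover $X$ by attaching $o_0,\ldots,o_j$ in turn. The vertex $o_k$ is attached along the induced subcomplex $L_k*\overline{\{b_k,\ldots,b_j\}}$, which is vertex decomposable of dimension $j+1$. Lemma~\ref{lem:attach} applies at each step.
\end{proof}

\begin{lemma}\label{lem:thin}
Every ridge of $X$ lies in at most two facets.
\end{lemma}
\begin{proof}
A ridge containing $v$ lies only in facets of the form $C_S$, and clearly in at most two of them.

A ridge containing an $o$-vertex lies only in facets of the form $F_{i,k}$. Identify $a_i,o_i,b_i$ with $(i,0),(i,1),(i,2)$. These facets then become the maximal chains of the grid $\{0,\ldots,j\}\times\{0,1,2\}$, and a chain that misses exactly one rank has at most two completions.

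Any other ridge can be completed only by $v$ or by some $o_k$. In the latter case it equals $F_{k,k}\setminus\{o_k\}$, and this determines $k$.
\end{proof}

\subsection{Extension by Paths}\label{sec:paths}

Let $\Delta$ be a vertex-decomposable flag complex, and let $\Lambda$ be a vertex-decomposable induced subcomplex of the same dimension. For $p\geq 0$, take new vertices $u_0,\ldots,u_{p+1}$ and put
\[
 E_p(\Delta,\Lambda)=\Bigl(\Delta*\overline{\{u_0,u_1\}}\Bigr)\cup\bigcup_{i=1}^{p}\Bigl(\Lambda*\overline{\{u_i,u_{i+1}\}}\Bigr).
\]

\begin{lemma}\label{lem:path}
The complex $E_p(\Delta,\Lambda)$ is flag and vertex decomposable of dimension $\dim\Delta+2$, with $h$-polynomial $h_\Delta(t)+pt\,h_\Lambda(t)$. If every ridge of $\Delta$ lies in at most two facets, then the same holds for $E_p(\Delta,\Lambda)$, and this complex is a ball.
\end{lemma}
\begin{proof}
Start from $\Delta*\overline{\{u_0,u_1\}}$. For $i=1,\ldots,p$, attach $u_{i+1}$ along the induced subcomplex $\Lambda*\overline{\{u_i\}}$. Lemma~\ref{lem:attach} gives the first assertion.

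Every facet has the form $F\cup\{u_i,u_{i+1}\}$, where $F$ is a facet of $\Delta$. A ridge obtained by removing a vertex of $F$ has at most two completions, by the hypothesis on $\Delta$. A ridge $F\cup\{u_i\}$ can be completed only by a neighbor of $u_i$ on the path $u_0,\ldots,u_{p+1}$. So it has at most two completions, and only one if $i=0$. Theorem~\ref{thm:DK} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Put $p=m-j$ and $Y=E_p(X,A)$. Let $Y'$ be the subcomplex of $Y$ induced on the vertices of $B$ together with $u_0,\ldots,u_{p+1}$. Then $Y'=E_p(B,\overline{F_{0,j}})$. By Lemmas~\ref{lem:vd} and~\ref{lem:path}, the complexes $Y$ and $Y'$ are vertex decomposable of the same dimension, with
\[
 h_Y(t)=h_X(t)+pt(1+jt),\qquad h_{Y'}(t)=1+jt+pt.
\]

Using a second, disjoint path, form $Z=E_p(Y,Y')$. By Lemmas~\ref{lem:thin} and~\ref{lem:path}, this is a vertex-decomposable flag ball of dimension $j+6$. Proposition~\ref{prop:shelling} gives
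\[
 h_Z(t)=(1+t)^j+(j+1+2p)t+\Bigl(\tbinom{j+1}{2}+2pj+p^2\Bigr)t^2.
\]
Since $\binom j2+\binom{j+1}2=j^2$ and $j+p=m$, this is the stated polynomial.

Now let $j=2K+4$ and $m=24K^2$, and suppose that a graph $G$ satisfies $|c_k(G)-h_k|\leq K$ for all $k$. As $h_{j-1}=j>K$, the graph has a clique of size $s=2K+3$. It has $n\leq 2m+1+K$ vertices, so $0<n-s+2\leq 2m-K$. It has at least $m^2-K$ edges and at most $\binom j3+K$ triangles. Lemma~\ref{lem:big} yields
\[
 m^2-K\leq\Bigl(m-\frac K2\Bigr)^2+\binom{2K+4}{3}+K+1.
\]
Since $\binom{2K+4}{3}\leq 20K^3$, it follows that
\[
 24K^3=Km\leq\frac{K^2}{4}+20K^3+2K+1<24K^3,
\]
which is a contradiction.
\end{proof}

\begin{example}
For $j=4$ and $m=6$, the ball $Z$ has $h$-vector $(1,13,36,4,1)$. By Lemma~\ref{lem:big}, a graph with $13$ vertices, four triangles and a clique of size four has at most $35$ edges. So this is already a counterexample to Conjecture~\ref{conj:main}. In particular, the facets of this ball carry no semidistributive lattice of the kind described in Proposition~\ref{prop:lattice}.
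\end{example}

\begin{remark}
Our balls have nonempty boundary. We do not know whether the $h$-vector of a flag sphere is always a clique vector.
\end{remark}

\section{Layered Posets}\label{sec:posets}

\subsection{Definition}

A finite poset is \emph{graded} if all of its maximal chains have the same size. We identify a poset with its order complex when we speak of its dimension, its $h$-polynomial or its vertex decomposability.

Let $P$ be a vertex-decomposable graded poset. Let $I_1,\ldots,I_k$ be order ideals of $P$, not necessarily distinct, that are vertex decomposable of the same dimension as $P$. The \emph{layered poset} $P[I_1,\ldots,I_k]$ is obtained by adding pairwise incomparable elements $x_0,\ldots,x_k$. The element $x_0$ lies above all of $P$, and for $i\geq 1$ the element $x_i$ lies above exactly the elements of $I_i$.

\begin{lemma}\label{lem:layer}
The poset $P[I_1,\ldots,I_k]$ is graded and vertex decomposable of dimension $\dim P+1$. Its $h$-polynomial is $h_P(t)+t\sum_{i=1}^k h_{I_i}(t)$.
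\end{lemma}
\begin{proof}
Start from the cone over $P$ with apex $x_0$. Attach each $x_i$ along the induced subcomplex $I_i$, and apply Lemma~\ref{lem:attach}.
\end{proof}

For $m\geq 3$ and $0\leq\delta<m-1$, let $P_{m,\delta}$ be the poset with minimal elements $y_1,\ldots,y_m$ and maximal elements $w,z,z'$, where
\[
 w>y_1,\ldots,y_m,\qquad z>y_1,\ldots,y_{\delta+1},\qquad z'>y_{\delta+1},\ldots,y_m.
\]
We use four of its order ideals. Each is a connected bipartite graph, so by Example~\ref{ex:graph} it is vertex decomposable, with the following $h$-polynomial.
\[
\begin{array}{l|c|c|l}
 \text{ideal}&\text{vertices}&\text{edges}&h\text{-polynomial}\\ \hline
 P_{m,\delta}&m+3&2m+1&1+(m+1)t+(m-1)t^2\\
 I=P_{m,\delta}\setminus\{w\}&m+2&m+1&1+mt\\
 J=P_{m,\delta}\setminus\{z'\}&m+2&m+\delta+1&1+mt+\delta t^2\\
 W=P_{m,\delta}\setminus\{z,z'\}&m+1&m&1+(m-1)t
\end{array}
\]

\subsection{Face Enumeration}

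\begin{proposition}\label{prop:dimtwo}
Let $m\geq 3$, $q\geq 1$ and $d\geq 0$. Write $d=\ell(m-1)+\delta$ with $0\leq\delta<m-1$. If $2\ell+q\leq m-1$, then $(1,2m,m^2-q,d)$ is the $h$-vector of a vertex-decomposable graded poset of dimension two.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:layer} to $P_{m,\delta}$ and the following $m-1$ ideals: $\ell$ copies of $P_{m,\delta}$, then $\ell+q-1$ copies of $W$, then $m-1-2\ell-q$ copies of $I$, and finally one copy of $J$. The table gives
\begin{align*}
 h_1&=(m+1)+(m-1)=2m,\\
 h_2&=(m-1)+(m-1)m+\ell-(\ell+q-1)=m^2-q,\\
 h_3&=\ell(m-1)+\delta=d.\qedhere
\end{align*}
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=1.3,every node/.style={inner sep=2pt}]
 \foreach \i in {1,2,3,4} \node (y\i) at (\i,0) {$y_{\i}$};
 \node (z) at (1.2,1) {$z$};
 \node (w) at (2.5,1) {$w$};
 \node (zz) at (3.8,1) {$z'$};
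 \node (x3) at (1,2) {$x_3$};
 \node (x0) at (2,2) {$x_0$};
 \node (x1) at (3,2) {$x_1$};
 \node (x2) at (4,2) {$x_2$};
 \foreach \a/\b in {w/y1,w/y2,w/y3,w/y4,z/y1,z/y2,zz/y2,zz/y3,zz/y4,x0/z,x0/w,x0/zz,x1/z,x1/zz,x2/z,x2/zz,x3/z,x3/w} \draw (\a)--(\b);
\end{tikzpicture}
\caption{The poset $P_{4,1}[I,I,J]$.}
\label{fig:eleven}
\end{figure}

\begin{example}\label{ex:eleven}
For $m=4$ and $q=d=1$ we obtain the poset in Figure~\ref{fig:eleven}. Its order complex has $11$ vertices, $34$ edges and $25$ triangles, so its $h$-vector is $(1,8,15,1)$. A graph with eight vertices and exactly one triangle has three edges in the triangle, at most five edges leaving it, and at most six edges outside it. This allows only $14$ edges, so $(1,8,15,1)$ is not a clique vector.

As in Proposition~\ref{prop:shelling}, the restriction sets can be arranged to form a simplicial complex. Shell each of $P_{4,1}$, $I$ and $J$ by growing a spanning tree from the edge $\{y_2,z\}$, using as few edges at $w$ as possible and reaching $w$ through $y_2$, and then adding the remaining edges. The proof of Lemma~\ref{lem:attach} combines these into a shelling of the whole poset. The graph of its restriction sets has the three triangles $\{x_3,w,y_i\}$ with $i\in\{1,3,4\}$, and only the first is filled.
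\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
In the notation of Proposition~\ref{prop:dimtwo} we have $\ell\leq K-1$, so $2\ell+q\leq 3K-2\leq m-1$. Hence all of the listed vectors are $h$-vectors of the required kind.

Fix $q$. By Lemma~\ref{lem:multiples}, at most $(4K+1)(80K^2+1)\leq 405K^3$ of the $K(m-1)$ values of $d$ give a clique vector. This proves the bound on the proportion.
\end{proof}

\subsection{Higher Dimensions}

Fix $m\geq 4$. Let $Q_2=P_{m,1}[I,\ldots,I,J]$, with $m-2$ copies of $I$. Given a layered poset $Q_r$, let $Q_r^-$ be obtained by deleting the last element added. By Lemma~\ref{lem:layer}, this is a vertex-decomposable order ideal of $Q_r$ of the same dimension. We may therefore define
\[
 Q_{r+1}=Q_r[Q_r^-,\ldots,Q_r^-,Q_r],
\]
with $m-1$ copies of $Q_r^-$. Each $Q_r$ is graded and vertex decomposable of dimension $r$.

\begin{lemma}\label{lem:higher}
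For $r\geq 2$, we have $h_1(Q_r^-)=rm-1$ and $h_{r+1}(Q_r^-)=0$, and
\[
 h_1(Q_r)=rm,\qquad h_2(Q_r)=\binom r2m^2-1-(r-2)(m-1),\qquad h_{r+1}(Q_r)=1.
\]
\end{lemma}
\begin{proof}
For $r=2$, these values follow from the table. Lemma~\ref{lem:layer} gives
\[
 h_{Q_{r+1}^-}(t)=h_{Q_r}(t)+(m-1)t\,h_{Q_r^-}(t),\qquad
 h_{Q_{r+1}}(t)=h_{Q_{r+1}^-}(t)+t\,h_{Q_r}(t).
\]
The polynomial $h_{Q_r}(t)$ has degree at most $r+1$, so the claims about the first and the top coefficients follow by induction. Moreover,
\[
 h_2(Q_{r+1})-h_2(Q_r)=(m-1)(rm-1)+rm=rm^2-(m-1),
\]
which proves the formula for $h_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
The poset $Q_r$ has $h_1(Q_r)+r+1=rm+r+1$ elements. Suppose that its $h$-vector is the clique vector of a graph. By Lemma~\ref{lem:higher}, this graph has $rm$ vertices and exactly one clique of size $r+1$. Its number of edges exceeds the bound of Lemma~\ref{lem:unique} by
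\[
 -1-(r-2)(m-1)-1+(r-1)(m-1)=m-3>0,
\]
which is impossible. For $r=2$, Lemma~\ref{lem:higher} gives the $h$-vector $(1,2m,m^2-1,1)$.
\end{proof}

Finally, we record a consequence in commutative algebra.

\begin{corollary}
Over every field there is an Artinian Koszul algebra with Hilbert function $(1,8,15,1)$. No quotient of a polynomial ring by quadratic monomials has this Hilbert function.
\end{corollary}
\begin{proof}
The Stanley--Reisner ring of the complex in Example~\ref{ex:eleven} is defined by quadratic monomials, so it is Koszul \cite{Fr}. The complex is balanced and Cohen--Macaulay. Hence the sums of the variables in the three color classes form a regular sequence, and the Hilbert function of the quotient is the $h$-vector \cite{St}. A quotient of a Koszul algebra by a regular sequence of linear forms is Koszul \cite{BF}.

An Artinian quotient by quadratic monomials has the squares of all variables among its relations. Its nonzero monomials are therefore the cliques of a graph, and its Hilbert function is a clique vector.
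\end{proof}

\end{document}
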